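\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{prob}{Problem}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\sv}[1]{\texttt{#1}}

\begin{document}

\thispagestyle{empty}

\centerline{\Large\bf Duality for Complexes of Oriented Matroids}

\bigskip\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract.} Bandelt, Chepoi, and Knauer introduced complexes of oriented matroids (COMs) as a common generalization of oriented matroids and lopsided sets, and asked for a duality theory. We establish such a theory. Every COM has a dual system of vectors, from which it can be recovered. This duality exchanges deletion with contraction, satisfies the Farkas lemma, and specializes to oriented matroid duality and to the complementation of lopsided sets. The minimal vectors yield a new description of COMs: they are exactly the structures defined by the circuit axioms of oriented matroids with the symmetry axiom left out. Elimination is needed only for modular pairs, whence COMs of rank $d$ can be glued together from their restrictions to $d+2$ elements. We also show that the duality is unique, and that the dual of a COM is again a COM only in the two classical cases.

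}

\tableofcontents

\section{Introduction}

\subsection{Avant-propos}
Duality has been part of oriented matroid theory from the start~\cite{BLV,FL}. The covectors and the vectors of an oriented matroid determine each other and obey the same axioms. Deletion on one side is contraction on the other, and the Farkas lemma ties the two sides together; see~\cite[Chapter~3]{BLSWZ}. The lopsided sets of Lawrence~\cite{La} have a duality that looks quite different: the complement of a lopsided subset of the cube is lopsided. Bandelt, Chepoi, and Knauer~\cite{BCK} united the two classes, and with them affine oriented matroids and CAT(0) cube complexes, in the notion of a \emph{complex of oriented matroids} (COM). Their axioms concern covectors and cocircuits only. The construction of a duality theory for COMs is their Problem~1.

One might hope to borrow the duality from an ambient oriented matroid, since Conjecture~1 of~\cite{BCK} predicts that every COM is a fiber of one. Marc~\cite{Ma} has recently refuted this conjecture, so the theory has to be intrinsic. Some of its ingredients are available. Dorpalen-Barry, Proudfoot, and Wang~\cite{DPW} defined circuits of COMs and developed their properties in order to present Gelfand--Rybnikov rings. Bandelt, Chepoi, Dress, and Koolen~\cite{BCDK} characterized lopsided systems by weak elimination. Hochst\"attler, Keip, and Knauer~\cite{HKK} proved Kirchberger's theorem for COMs. To our knowledge, neither a dual object nor a circuit axiomatization has been found for general COMs.

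In this paper we solve the duality problem. The most concrete outcome is that COMs arise from the original definition of oriented matroids, the one by signed circuits, by deleting a single axiom.

\subsection{Realizable COMs and their certificates: motivating example}
Let $h_e$, $e\in E$, be affine functions on $\mathbb{R}^d$ and let $C\subseteq\mathbb{R}^d$ be a non-empty open convex set. The sign vectors of the points $(h_e(x))_{e\in E}$ with $x\in C$ form a realizable COM $\LL$. To certify that some sign pattern does not occur, one exhibits a combination $\sum y_eh_e$ that is nowhere positive on $C$. Let $Y$ be the sign vector of $y$. Then no $X\in\LL$ can \emph{agree} with $Y$, in the sense that all products $X_eY_e$ are non-negative and one of them is positive. This suggests the definition
$$\LL^*:=\{Y\in\{\pm1,0\}^E: \text{no } X\in\LL \text{ agrees with } Y\}.$$

Take, for instance, $C=\mathbb{R}^2$ and $h_1=x$, $h_2=y$, $h_3=x+y$, $h_4=x-1$. The identities
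$$h_1+h_2-h_3=0,\qquad -h_1+h_4=-1,\qquad h_2-h_3+h_4=-1$$
provide the minimal non-zero members of $\LL^*$, namely
$$\sv{++-0},\qquad \sv{-{}-+0},\qquad \sv{-00+},\qquad \sv{0+-+}.$$
The first certificate vanishes identically, and therefore it can be negated. The other two are strictly negative. They cannot be negated, but on any compact set they survive small perturbations of the coefficients. Oriented matroids have only circuits of the first kind, and lopsided systems have only circuits of the second kind.

\subsection{Properties of the dual}
All of this persists without realizability. Call a set of sign vectors a \emph{cone} if it contains $\zero$ and satisfies composition and strong elimination. Adding $\zero$ to a COM produces a cone. We prove the following.

\medskip\noindent
{\sf (Duality)} The map $\KK\mapsto\KK^*$ is an involution on cones that exchanges deletion and contraction. The pairs $(\KK,\KK^*)$ are characterized by the Farkas lemma (Theorem~\ref{thm:duality}).

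\medskip\noindent
{\sf (Circuits)} A family of non-zero sign vectors is the set of circuits of a COM if and only if it satisfies the incomparability and elimination axioms of oriented matroids. This COM is unique (Theorem~\ref{thm:circuits}).

\medskip\noindent
{\sf (Vectors)} The duals of COMs are exactly the cones in which every member can be negated or can have its zeros filled in arbitrarily (Theorem~\ref{thm:vectors}).

\medskip\noindent
{\sf (Locality)} Circuit elimination follows from its special case for modular pairs (Theorem~\ref{thm:modular}). Consequently, compatible COMs of rank at most $d$ on all $(d+2)$-subsets of $E$ are the restrictions of a unique COM of rank at most $d$.

\medskip\noindent
{\sf (Uniqueness)} No other assignment of cones to COMs exchanges deletion with contraction and extends the two classical dualities (Theorem~\ref{thm:unique}).

\medskip
The dual of a COM is in general not a COM. In fact, it is one only for oriented matroids and lopsided systems (Theorem~\ref{thm:selfdual}). By uniqueness, this cannot be repaired by choosing another definition.

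Several of our arguments have classical models. The proof of Theorem~\ref{thm:duality} follows the Fourier--Motzkin approach to oriented matroid duality~\cite{BK} and the painting lemma of Minty~\cite{Mi}. Related separation and Farkas type results occur in signed tropical and hyperfield convexity~\cite{LS,MS}. For oriented matroids, modular elimination is due to Las Vergnas~\cite{LV}; see also~\cite[Section~3.6]{BLSWZ} and~\cite{De}. Uniqueness theorems for the duality of matroids and oriented matroids were proved by Kung~\cite{Ku} and by Bland and Dietrich~\cite{BD}. The usual passage from circuits to covectors, however, relies on strong circuit elimination, which fails for COMs. Lemma~\ref{lem:extension} takes its place.

\subsection{Structure of the paper}
Section~\ref{sec:axioms} fixes the notation. Section~\ref{sec:duality} treats the duality of cones. Sections~\ref{sec:circuits} and~\ref{sec:vectors} contain the circuit axioms and the vector axioms of COMs, and Section~\ref{sec:modular} reduces the former to modular pairs. In Section~\ref{sec:unique} we prove uniqueness and determine when the dual is a COM. Section~\ref{sec:examples} gives examples, including the ranking COMs of~\cite{BCK}, and Section~\ref{sec:conclusion} lists two open problems.

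\section{Basic axioms}\label{sec:axioms}

We use the notation of~\cite{BCK}. A \emph{system} on a finite set $E$ is a non-empty set of sign vectors $X\in\{\pm1,0\}^E$. We write $X^+$, $X^-$, $X^0$ for the sets on which $X$ is positive, negative, and zero, and $\ul X=X^+\cup X^-$ for the support. The \emph{separator} of $X$ and $Y$ is $S(X,Y)=\{e: X_eY_e=-1\}$. The \emph{composition} $X\circ Y$ equals $X$ on $\ul X$ and $Y$ on $X^0$. We write $X\le Y$ if $X_e\in\{0,Y_e\}$ for all $e$, and $\up\LL$ for the set of sign vectors lying above some member of $\LL$. The maximal members of a system are its \emph{topes}. A system $\LL$ may satisfy the following axioms.

\begin{itemize}
\item[{\bf (Z)}] $\zero\in\LL$.
\item[{\bf (C)}] $X\circ Y\in\LL$ for all $X,Y\in\LL$.
\item[{\bf (FS)}] $X\circ-Y\in\LL$ for all $X,Y\in\LL$.
\item[{\bf (IC)}] $\up\LL=\LL$.
\item[{\bf (SE)}] For $X,Y\in\LL$ and $e\in S(X,Y)$ there is $Z\in\LL$ with $Z_e=0$ that coincides with $X\circ Y$ outside $S(X,Y)$.
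\end{itemize}

We say that $Z$ in (SE) is obtained by \emph{eliminating $e$ from $X$ and $Y$}. Note that (FS) implies (C), because $X\circ Y=X\circ-(X\circ-Y)$.

\begin{definition}
A system is a \emph{strong elimination system} if it satisfies (C) and (SE), a \emph{COM} if it satisfies (FS) and (SE), and a \emph{lopsided system} if it satisfies (IC) and (SE). A COM with (Z) is an \emph{oriented matroid} (OM). A strong elimination system with (Z) is a \emph{cone}.
\end{definition}

If $\LL$ is a strong elimination system, then $\widehat\LL:=\LL\cup\{\zero\}$ is a cone. We do not assume that our systems are simple.

For $A\subseteq E$, let $X\setminus A$ be the restriction of $X$ to $E\setminus A$. The \emph{deletion} $\LL\setminus A$ consists of all $X\setminus A$ with $X\in\LL$; we also call it the \emph{restriction} of $\LL$ to $E\setminus A$. The \emph{contraction} $\LL/A$ consists of those $X\setminus A$ for which $X\in\LL$ vanishes on $A$. Both operations preserve (C), (FS), and (SE)~\cite[Lemma~1]{BCK}. In particular, minors of cones are cones.

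\begin{definition}
Two sign vectors $X$ and $Y$ \emph{agree} if $S(X,Y)=\varnothing$ and $\ul X\cap\ul Y\ne\varnothing$. The \emph{dual} $\LL^*$ of a system $\LL$ consists of the sign vectors that agree with no member of $\LL$. They are called the \emph{vectors} of $\LL$.
\end{definition}

Clearly $\zero\in\LL^*=\widehat\LL^*$. A sign vector that agrees with $X\circ Y$ agrees with $X$ or with $Y$, and hence $\LL^*$ always satisfies (C). If $\LL=-\LL$, then $\LL^*$ is the set of sign vectors orthogonal to all members of $\LL$. So for an OM we obtain the vectors in the usual sense.

\section{Duality, minors, and the Farkas lemma}\label{sec:duality}

\begin{lemma}\label{lem:minors}
If $\KK$ is a cone and $A\subseteq E$, then $(\KK\setminus A)^*=\KK^*/A$ and $(\KK/A)^*=\KK^*\setminus A$.
\end{lemma}

\begin{proof}
If $X$ or $Y$ vanishes on $A$, then $X$ and $Y$ agree exactly when $X\setminus A$ and $Y\setminus A$ do. This gives the first equation and the inclusion $\KK^*\setminus A\subseteq(\KK/A)^*$. For the reverse inclusion we may assume, by induction, that $A=\{e\}$.

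Let $Y\in(\KK/e)^*$, and write $(Y,\sigma)$ for the extension of $Y$ by the value $\sigma$ at $e$. Suppose that none of the three extensions lies in $\KK^*$. Some $X\in\KK$ agrees with $(Y,0)$, and $\sigma:=X_e$ is non-zero since $Y\in(\KK/e)^*$. Some $X'\in\KK$ agrees with $(Y,-\sigma)$, and $X'_e\neq0$ for the same reason. Thus $X'_e=-\sigma$. No element of $\ul Y$ separates $X$ and $X'$. Eliminating $e$ therefore gives $Z\in\KK$ with $Z_e=0$ that coincides with $X\circ X'$ on $\ul Y$. Then $Z\setminus e\in\KK/e$ agrees with $Y$, a contradiction.
\end{proof}

For an ordered pair $(\KK,\VV)$ of systems on $E$ consider the following condition.

\medskip\noindent
{\bf Farkas alternative:}
\begin{itemize}
\item[{\bf (F)}] For every sign vector $W$, every $e\in\ul W$, and every partition of $W^0$ into two possibly empty sets $A$ and $B$, exactly one of the following holds:
\begin{itemize}
\item[(a)] some $X\in\KK$ vanishes on $A$ and has $X_e=W_e$ and $S(X,W)=\varnothing$;
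\item[(b)] some $Y\in\VV$ vanishes on $B$ and has $Y_e=W_e$ and $S(Y,W)=\varnothing$.
\end{itemize}
\end{itemize}

\begin{theorem}\label{thm:duality}
Let $\KK$ and $\VV$ be systems on $E$ that satisfy {\normalfont (Z)} and {\normalfont (C)}. Then the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\KK$ is a cone and $\VV=\KK^*$;
\item[(ii)] $\VV$ is a cone and $\KK=\VV^*$;
\item[(iii)] $(\KK,\VV)$ satisfies {\normalfont (F)}.
\end{itemize}
In particular, if $\LL$ is a COM or any other strong elimination system, then $\LL^*$ is a cone and $\LL^{**}=\widehat\LL$.
\end{theorem}

\begin{proof}
Condition (iii) is symmetric in $\KK$ and $\VV$, so it suffices to compare (i) and (iii).

Assume (i). Witnesses for (a) and (b) would agree, so at most one alternative holds. By Lemma~\ref{lem:minors}, the dual of $(\KK/A)\setminus B$ is $(\KK^*\setminus A)/B$. Passing to this minor, we may assume that $\ul W=E$. We use induction on $\#E$. If $E=\{e\}$, then $W\in\KK$ or $W\in\KK^*$. Otherwise pick $f\ne e$ and suppose that both alternatives fail.

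Then (a) fails for $\KK/f$, so (b) holds for its dual $\KK^*\setminus f$. Thus there is $Y\in\KK^*$ with $Y\setminus f\le W\setminus f$ and $Y_e=W_e$. As (b) fails for $\KK^*$, we have $Y_f=-W_f$. Likewise, (b) fails for $\KK^*/f=(\KK\setminus f)^*$, and we obtain $X\in\KK$ with $X\setminus f\le W\setminus f$, $X_e=W_e$, and $X_f=-W_f$. Then $X$ agrees with $Y$, which is impossible.

Now assume (iii). Suppose that $X\in\KK$ agrees with $Y\in\VV$. Let $W$ equal $X$ on $\ul X\cap\ul Y$ and vanish elsewhere, and let $A=X^0$. Then both alternatives hold. Hence $\VV\subseteq\KK^*$. Conversely, let $\zero\ne W\in\KK^*$, and put $A=\varnothing$ and $B=W^0$. Alternative (a) fails for every $e\in\ul W$, and the composition of the witnesses for (b) is $W$. Thus $\VV=\KK^*$.

It remains to verify (SE) for $X,X'\in\KK$ and $e\in S:=S(X,X')$. Let $W$ vanish on $S$ and coincide with $X\circ X'$ elsewhere. If $W=\zero$, then $Z=\zero$ will do. Otherwise put $B=S\setminus\{e\}$ and $A=W^0\setminus B$. Outside $B$, the sign vectors $X\circ X'$ and $X'\circ X$ differ only at $e$, where they are opposite. A witness for (b) at any $f\in\ul W$ would therefore agree with one of them. Hence (a) holds for every $f\in\ul W$. The composition of the witnesses vanishes on $A$, which contains $e$, and coincides with $W$ on $\ul W$. It is the required $Z$.
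\end{proof}

The next statement contains both the partition of the cube into a lopsided set and its complement, and the decomposition of a reoriented OM into its acyclic and totally cyclic parts.

\begin{corollary}
Let $\LL$ be a COM. Every $W\in\{\pm1\}^E$ can be written in exactly one way as $X\circ Y$, where $X\in\widehat\LL$ and $Y\in\LL^*$ have complementary supports.
\end{corollary}

\begin{proof}
Let $X$ and $Y$ be the largest members of $\widehat\LL$ and $\LL^*$ below $W$; they exist by (Z) and (C). By (F), their supports partition $E$. In any other such decomposition the two factors lie below $X$ and $Y$, and hence equal them.
\end{proof}

\section{Circuits of COMs}\label{sec:circuits}

A sign vector is \emph{forbidden} in a system $\LL$ if it lies below no member of $\LL$. The minimal forbidden sign vectors are the \emph{circuits} of $\LL$. For COMs this is equivalent to the definition in~\cite{DPW}, by (INC) below. The circuits and the topes of a system determine each other. The circuits of the restriction to $A$ are the circuits supported in $A$.

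We consider the following axioms for a possibly empty family $\CC$ of sign vectors.

\medskip\noindent
{\bf Circuit axioms:}
\begin{itemize}
\item[{\bf (NZ)}] $\zero\notin\CC$.
\item[{\bf (INC)}] If $X,Y\in\CC$ and $\ul X\subseteq\ul Y$, then $X=Y$ or $X=-Y$.
\item[{\bf (CE)}] For $X,Y\in\CC$ with $X\ne-Y$ and $e\in S(X,Y)$ there is $Z\in\CC$ with $Z_e=0$, $Z^+\subseteq X^+\cup Y^+$, and $Z^-\subseteq X^-\cup Y^-$.
\end{itemize}

Together with $\CC=-\CC$, these are the axioms of oriented matroids in~\cite[Definition~3.2.1]{BLSWZ}. We call $Y\in\CC$ \emph{two-sided} if $-Y\in\CC$, and \emph{one-sided} otherwise.

Without symmetry, (CE) cannot be strengthened so as to retain a prescribed element. For example, $\{\sv{+00+},\sv{0++-},\sv{++00}\}$ satisfies the axioms, but eliminating the fourth element from the first two members necessarily loses the third element.

\begin{lemma}\label{lem:circuits}
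Let $\LL$ be a strong elimination system. Its circuits are the minimal non-zero members of $\LL^*$, and they satisfy {\normalfont (NZ)}, {\normalfont (INC)}, and {\normalfont (CE)}. A circuit $Y$ is two-sided if and only if $-Y\in\LL^*$.
\end{lemma}

\begin{proof}
A sign vector above a non-zero member of $\LL^*$ is clearly forbidden. Conversely, let $W$ be forbidden, so that $W\ne\zero$. Apply (F) to $(\widehat\LL,\LL^*)$ with $A=\varnothing$ and $B=W^0$. If (a) held for all $e\in\ul W$, then the composition of the witnesses would be a member of $\LL$ above $W$. So (b) holds for some $e$, and $W$ lies above a non-zero member of $\LL^*$. This proves the first assertion and (NZ).

Let $Y$ be a circuit. We claim that there is no $Z\in\LL^*\setminus\{\zero,Y,-Y\}$ with $\ul Z\subseteq\ul Y$. Otherwise choose one with $S(Z,Y)$ minimal. This separator is non-empty by the minimality of $Y$, and it is not all of $\ul Y$. Eliminating one of its elements from $Y$ and $Z$ in the cone $\LL^*$ gives another such vector with a smaller separator, a contradiction. The claim yields (INC) and the last assertion.

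Finally, let $X\ne-Y$ be circuits and $e\in S(X,Y)$. Then $X\circ Y$ has a non-zero entry outside $S(X,Y)$. Hence the vector obtained by eliminating $e$ in $\LL^*$ is non-zero, and any circuit below it satisfies (CE).
\end{proof}

For the converse, let $\CC$ be any family satisfying the three axioms, and call its members circuits. A sign vector $X$ \emph{respects} a circuit $Y$ if
$$S(X,Y)\ne\varnothing,\qquad\text{or}\qquad \ul X\cap\ul Y=\varnothing\ \text{ and $Y$ is two-sided}.$$
A sign vector on a subset $A\subseteq E$ is \emph{admissible} if it respects all circuits supported in $A$. Let $\LL(\CC)$ be the set of admissible sign vectors on $E$.

\begin{lemma}\label{lem:extension}
Every admissible sign vector on a subset of $E$ extends to a member of $\LL(\CC)$.
\end{lemma}

\begin{proof}
Let $X$ be admissible on $A$ and let $f\notin A$. It suffices to extend $X$ to $A\cup\{f\}$, so we discard all circuits not supported in this set. Call a circuit \emph{loose} if no element of $A$ separates it from $X$. Applied to two loose circuits, (CE) returns a loose circuit. Since $X$ is admissible, a loose circuit $W$ with $W_f=0$ is two-sided and its support avoids $\ul X$. In particular, $-W$ is then a loose circuit as well.

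Suppose that no extension of $X$ is admissible. The failure of the value $0$ provides a loose circuit $Y_1$ with $\sigma:=(Y_1)_f\ne0$ that is one-sided or meets $\ul X$. The failure of the value $-\sigma$ provides a loose circuit $Y_2$ with $(Y_2)_f=-\sigma$. Among all loose circuits with this sign at $f$, choose $Y_2$ so that $U:=\ul{Y_1}\cup\ul{Y_2}$ is minimal. We have $Y_2\neq-Y_1$, for otherwise $Y_1$ would be two-sided and would avoid $\ul X$.

By (CE) there is a loose circuit $W$ supported in $U\setminus\{f\}$. Choose it so that $\ul W\setminus\ul{Y_2}$ is minimal. By (INC) there is $g\in\ul W\setminus\ul{Y_1}$, and then $g\in\ul{Y_2}$. Apply (CE) at $g$ to $Y_2$ and one of $\pm W$. This gives a loose circuit $Y_3$ with
$$\ul{Y_3}\subseteq(\ul{Y_2}\cup\ul W)\setminus\{g\}.$$
If $(Y_3)_f\ne0$, then $(Y_3)_f=-\sigma$ and $\ul{Y_1}\cup\ul{Y_3}\subseteq U\setminus\{g\}$, contrary to the choice of $Y_2$. Hence $(Y_3)_f=0$.

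By (INC) there is $h\in\ul{Y_3}\setminus\ul{Y_2}$, and then $h\in\ul W$. Moreover, $Y_3\ne\pm W$ because of $g$. Apply (CE) at $h$ to $Y_3$ and one of $\pm W$. The result is a loose circuit $W'$ supported in $U\setminus\{f\}$ with
$$\ul{W'}\setminus\ul{Y_2}\subseteq(\ul W\setminus\ul{Y_2})\setminus\{h\}.$$
This contradicts the choice of $W$.
\end{proof}

\begin{theorem}\label{thm:circuits}
A family $\CC$ of sign vectors is the set of circuits of a COM if and only if it satisfies {\normalfont (NZ)}, {\normalfont (INC)}, and {\normalfont (CE)}. This COM is unique and equals $\LL(\CC)$.
\end{theorem}

\begin{proof}
The axioms are necessary by Lemma~\ref{lem:circuits}. Assume that they hold. The sign vector on the empty set is admissible by (NZ), so $\LL(\CC)\neq\varnothing$ by Lemma~\ref{lem:extension}.

To verify (FS), let $X,X'\in\LL(\CC)$ and $Y\in\CC$. If $S(X,Y)\ne\varnothing$, then $X\circ-X'$ respects $Y$. Otherwise $Y$ is two-sided and $X\circ-X'$ coincides with $-X'$ on $\ul Y$. It then respects $Y$ because $X'$ respects $-Y$.

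To verify (SE), let $e\in S:=S(X,X')$. Define $Z$ on $A:=(E\setminus S)\cup\{e\}$ by $Z_e=0$ and $Z=X\circ X'$ elsewhere. Let $Y$ be a circuit supported in $A$. If $Y_e=0$, then $Z$ respects $Y$ because $X\circ X'$ does. Otherwise one of the two members $X\circ X'$ and $X'\circ X$ of $\LL(\CC)$ has the sign $Y_e$ at $e$. It must be separated from $Y$ by another element, and this element also separates $Z$ from $Y$. Thus $Z$ is admissible, and Lemma~\ref{lem:extension} provides the required extension.

So $\LL(\CC)$ is a COM, and every member of $\CC$ is forbidden in it. If a sign vector $W$ lies above no member of $\CC$, then its restriction to $\ul W$ is admissible, and $W$ is not forbidden by Lemma~\ref{lem:extension}. Since $\CC$ is an antichain by (NZ) and (INC), it is the set of circuits of $\LL(\CC)$.

Now let $\LL$ be any COM with circuit set $\CC$. Let $X\in\LL$ and $Y\in\CC$ with $S(X,Y)=\varnothing$. Since $Y\in\LL^*$, the supports of $X$ and $Y$ are disjoint. If some $X'\in\LL$ agreed with $-Y$, then $X\circ-X'$ would agree with $Y$. Hence $-Y\in\LL^*$, and $Y$ is two-sided. This shows $\LL\subseteq\LL(\CC)$.

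For the reverse inclusion we argue as in~\cite[Proposition~1]{BCK}. Suppose that $X\in\LL(\CC)\setminus\LL$ has a support of maximum size. The two COMs have the same topes, so $X$ is not a tope. Choose $Z\in\LL(\CC)$ with $Z>X$ and with minimal support. Both $Z$ and $X\circ-Z$ belong to $\LL$, by the choice of $X$. Eliminating an element of $\ul Z\setminus\ul X$ from them gives $Z'\in\LL$ with $Z'\ge X$ and $\ul{Z'}\subsetneq\ul Z$. Then $Z'=X$, a contradiction.
\end{proof}

The two kinds of circuits account for the two ancestors of COMs.

\begin{proposition}\label{prop:sides}
Let $\LL$ be a COM.
\begin{itemize}
\item[(1)] A circuit $Y$ is two-sided if and only if some $X\in\LL$ vanishes on $\ul Y$.
\item[(2)] $\LL$ is an OM if and only if all its circuits are two-sided.
\item[(3)] $\LL$ is lopsided if and only if all its circuits are one-sided.
\end{itemize}
\end{proposition}

\begin{proof}
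A sign vector vanishing on $\ul Y$ respects $Y$ only if $Y$ is two-sided. Conversely, if $Y$ is two-sided, then the zero vector on $\ul Y$ is admissible by (INC), and Lemma~\ref{lem:extension} applies. This proves (1). Assertion (2) says when $\zero\in\LL(\CC)$. If all circuits are one-sided, then $\LL(\CC)$ is defined by the existence of separating elements and so satisfies (IC). If $Y$ is two-sided and $X$ is as in (1), then $X\circ Y\geq X$ is forbidden, so (IC) fails.
\end{proof}

By (1), the two-sided circuits are exactly the circuits of the oriented matroids that form the faces of $\LL$.

\section{Vectors of COMs}\label{sec:vectors}

We now determine which cones are dual to COMs. The dual form of face symmetry turns out to be the following condition on a system $\VV$.

\medskip\noindent
{\bf Dichotomy:}
\begin{itemize}
\item[{\bf (DI)}] For every $Y\in\VV$, we have $-Y\in\VV$ or $\up\{Y\}\subseteq\VV$.
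\end{itemize}

By Theorem~\ref{thm:duality}, the minimal non-zero members of a cone $\VV$ are the circuits of $\VV^*$. So Lemma~\ref{lem:circuits} applies to them.

\begin{lemma}\label{lem:generate}
Let $\VV$ be a cone and $\CC$ its set of minimal non-zero members. Every non-zero $Y\in\VV$ lies above a one-sided member of $\CC$ or is a supremum of two-sided members of $\CC$.
\end{lemma}

\begin{proof}
We use induction on $\#\ul Y$. Pick $C\in\CC$ with $C\le Y$. We may assume that $C$ is two-sided. Consider the members $Z\ne Y$ of $\VV$ that coincide with $Y$ outside $\ul C$. One of them is $(-C)\circ Y$. Choose $Z$ with $S(Z,Y)$ minimal. If this separator were non-empty, then eliminating one of its elements from $Y$ and $Z$ would give such a member with a smaller separator. Hence $Z<Y$, and $Y$ is the supremum of $C$ and $Z$. Either $Z=\zero$, or the induction hypothesis applies to $Z$.
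\end{proof}

\begin{theorem}\label{thm:vectors}
A system $\VV$ is the dual of a COM if and only if it satisfies {\normalfont (Z)}, {\normalfont (C)}, {\normalfont (SE)}, and {\normalfont (DI)}. This COM is unique. Its non-zero vectors are the sign vectors above its one-sided circuits and the suprema of its two-sided circuits.
\end{theorem}

\begin{proof}
Let $\LL$ be a COM. Then $\LL^*$ is a cone by Theorem~\ref{thm:duality}. Suppose that (DI) fails for $Y\in\LL^*$. Then some $X\in\LL$ agrees with $-Y$, and some $X'\in\LL$ agrees with a sign vector $Y'\ge Y$. As $X'$ does not agree with $Y$, it vanishes on $\ul Y$. But then $X'\circ-X\in\LL$ agrees with $Y$, a contradiction.

Now let $\VV$ be any cone with (DI), and let $\CC$ be its set of minimal non-zero members. By Lemma~\ref{lem:circuits}, the negative of a one-sided member of $\CC$ is not in $\VV$. So (DI) and (C) show that $\VV$ contains all the sign vectors described in Lemma~\ref{lem:generate}, and by that lemma it has no other non-zero members. In particular, $\VV$ is determined by $\CC$. The cone $\LL(\CC)^*$ also satisfies (DI) and has the same minimal non-zero members. Hence $\VV=\LL(\CC)^*$. Uniqueness follows from Theorem~\ref{thm:circuits}.
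\end{proof}

It follows that COMs are, up to the zero vector, the smallest strong elimination systems with given topes.

\begin{corollary}
For every strong elimination system $\KK$ there is exactly one COM $\LL$ with the same topes. It satisfies $\LL\subseteq\widehat\KK$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:circuits} and Theorem~\ref{thm:circuits}, exactly one COM $\LL$ has the same circuits as $\KK$. Lemma~\ref{lem:generate} and Theorem~\ref{thm:vectors} give $\KK^*\subseteq\LL^*$. Dualizing, we obtain $\widehat\LL\subseteq\widehat\KK$.
\end{proof}

\section{Modular elimination and local axioms}\label{sec:modular}

Let $\CC$ satisfy (NZ) and (INC). Two members $X,Y\in\CC$ with different supports form a \emph{modular pair} if, for all $g\in\ul X\setminus\ul Y$ and $h\in\ul Y\setminus\ul X$, no member of $\CC$ is supported in $(\ul X\cup\ul Y)\setminus\{g,h\}$. For the circuits of a matroid this says that $\ul X\cup\ul Y$ has nullity two, which is the classical definition.

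\begin{theorem}\label{thm:modular}
A family $\CC$ of sign vectors is the set of circuits of a COM if and only if it satisfies {\normalfont (NZ)} and {\normalfont (INC)}, and {\normalfont (CE)} holds for its modular pairs.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:circuits}, we have to deduce (CE) for an arbitrary pair $X\ne-Y$ and $e\in S:=S(X,Y)$. We use induction on $\#(\ul X\cup\ul Y)$. After discarding the circuits not supported in this union, we may assume that $\ul X\cup\ul Y=E$. The supports of $X$ and $Y$ differ by (INC), and we may assume that the pair is not modular. Thus there are $g\in\ul X\setminus\ul Y$, $h\in\ul Y\setminus\ul X$, and $C\in\CC$ with $C_g=C_h=0$.

For each $f\in E$, the members of $\CC$ vanishing at $f$ satisfy (CE) by induction. So they are the circuits of a COM on $E\setminus\{f\}$. Let $\VV_f$ be its dual, with all vectors extended by $0$ at $f$, and let $\VV$ be the union of all $\VV_f$. By the description of vectors in Theorem~\ref{thm:vectors}, every member of $\VV$ that vanishes at $f$ belongs to $\VV_f$. Hence (SE) can be applied within $\VV$ to any two members with a common zero, and the result keeps this zero.

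Call $Z\in\VV$ \emph{marked} if $Z_g\in\{0,X_g\}$, $Z_h\in\{0,Y_h\}$, and these two entries are not both zero. An elimination from two marked vectors, or from a marked vector and $C$, produces a marked vector. A \emph{chain} is a sequence
$$X=Z_0,\ Z_1,\ \ldots,\ Z_k=Y$$
in $\VV$ such that consecutive terms have a common zero and all terms are marked, except that one term may equal $C$. The sequence $X,C,Y$ is a chain. For $f\in E\setminus S$, call a vector \emph{wrong at $f$} if its sign at $f$ is opposite to the non-zero sign $(X\circ Y)_f$. Neither $X$ nor $Y$ is wrong anywhere.

Given a chain and $f\in E\setminus S$, we remove all terms that are wrong at $f$, as follows. Let $Z_i,\ldots,Z_j$ be a maximal run of such terms, and delete it. If $Z_{i-1}$ does not vanish at $f$, insert after it a vector obtained by eliminating $f$ from $Z_{i-1}$ and $Z_i$. If $Z_{j+1}$ does not vanish at $f$, insert before it a vector obtained by eliminating $f$ from $Z_j$ and $Z_{j+1}$. The two terms that now border the gap both vanish at $f$, so we again have a chain. If no term was wrong at some other element $f'$, then $f'$ separated no two terms, and the new terms are not wrong at $f'$ either.

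Treating the elements of $E\setminus S$ in turn, we arrive at a chain without wrong terms. As $e$ separates its ends, either some term vanishes at $e$, or $e$ separates two consecutive terms and can be eliminated from them. In both cases we obtain $Z\in\VV$ with $Z_e=0$ that is wrong nowhere. It is marked or equal to $C$, and thus non-zero. Any circuit below $Z$ satisfies (CE).
\end{proof}

The \emph{rank} of a COM is the largest size of a subset of $E$ in which no circuit is supported. For an OM this is the usual rank, and if the topes have full support it is their VC-dimension. By (INC), a circuit of a COM of rank $d$ has at most $d+1$ elements; compare Kirchberger's theorem for COMs~\cite{HKK}. Theorem~\ref{thm:modular} shows that one more element suffices to check the axioms.

\begin{corollary}\label{cor:local}
Let $\#E\ge d+2$. For each $A\subseteq E$ with $\#A=d+2$, let $\LL_A$ be a COM of rank at most $d$ on $A$. Suppose that $\LL_A$ and $\LL_{A'}$ always have the same restriction to $A\cap A'$. Then there is a unique COM of rank at most $d$ on $E$ whose restriction to each $A$ is $\LL_A$.
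\end{corollary}

\begin{proof}
Let $\CC$ consist of the circuits of all $\LL_A$, extended by zeros. By compatibility, the members of $\CC$ supported in $A$ are exactly the circuits of $\LL_A$. Hence (NZ) and (INC) hold. Every set of $d+1$ elements supports a member of $\CC$. Therefore a modular pair covers at most $d+2$ elements, lies in some $A$, and satisfies (CE). By Theorem~\ref{thm:modular}, $\CC$ is the set of circuits of a COM. This COM has rank at most $d$, and it has the prescribed restrictions by Theorem~\ref{thm:circuits}. Any COM of rank at most $d$ with these restrictions has $\CC$ as its set of circuits.
\end{proof}

\section{Uniqueness of the duality}\label{sec:unique}

We first determine when the dual of a COM is again a COM, up to the zero vector.

\begin{theorem}\label{thm:selfdual}
Let $\LL$ be a COM. There is a COM $\LL'$ with $\LL^*=\widehat{\LL'}$ if and only if $\LL$ is an OM or a lopsided system. If $\LL$ is an OM, then $\LL'$ is the dual OM. If $\LL$ is lopsided and not an OM, then $\LL'$ is the lopsided system whose tope set is the complement of that of $\LL$.
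\end{theorem}

\begin{proof}
For OMs this was observed in Section~\ref{sec:axioms}. Let $\LL$ be lopsided and not an OM. Its set $\CC$ of circuits is non-empty and has no two-sided member, by Proposition~\ref{prop:sides}. Hence $\LL^*\setminus\{\zero\}=\up\CC$ by Theorem~\ref{thm:vectors}. Moreover, (CE) holds for all pairs in $\CC$, and the upset of such a family is a lopsided system~\cite[Proposition~4]{BCK}. Its topes are the forbidden sign vectors of full support.

Conversely, let $\LL^*=\widehat{\LL'}$ for a COM $\LL'$, and assume that $\LL$ is not lopsided. Then $\widehat\LL=(\LL')^*$ satisfies (DI). By Proposition~\ref{prop:sides}, there are a circuit $Y$ and a covector $X\in\LL$ vanishing on $\ul Y$. Choose $X$ with minimal support, and suppose that $X\ne\zero$. Since $X\circ Y$ is forbidden, (DI) yields $-X\in\LL$. An elimination from $X$ and $-X$ in $\LL$ then contradicts the minimality of $\ul X$. Thus $\zero\in\LL$, and $\LL$ is an OM.
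\end{proof}

Uniqueness rests on the fact that a cone can be reconstructed from its minors.

\begin{lemma}\label{lem:reconstruct}
Let $\KK\neq\KK'$ be cones on $E$, where $\#E\ge2$. Suppose that $\KK\setminus e=\KK'\setminus e$ and $\KK/e=\KK'/e$ for all $e\in E$. Then $\#E=2$, and the two cones are the OMs $\{\sv{00},\sv{++},\sv{-{}-}\}$ and $\{\sv{00},\sv{+-},\sv{-+}\}$.
\end{lemma}

\begin{proof}
The two cones contain the same sign vectors with a zero entry. By Lemma~\ref{lem:minors}, so do their duals. We may assume that some $X\in\KK$ is not in $\KK'$. By Theorem~\ref{thm:duality}, $X$ agrees with some $Y\in(\KK')^*$, and clearly $Y\notin\KK^*$. Both $X$ and $Y$ have full support, so $X=Y$. After reorienting, we may assume that all entries of $X$ are positive. Thus every non-zero member of $\KK'$ has a negative entry.

As $X\setminus e\in\KK'\setminus e$, the cone $\KK'$ contains, for each $e$, the sign vector $X^{(e)}$ that is negative at $e$ and positive elsewhere. Moreover, no $Z\in\KK'$ has both a zero entry and exactly one negative entry. Indeed, such a $Z$ would belong to $\KK$. Eliminating its negative element from $X$ and $Z$ would give a non-zero member of $\KK$ with a zero entry and no negative entry, and this member would belong to $\KK'$.

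Let $e\neq f$. If $\#E\ge3$, then eliminating $e$ from $X^{(e)}$ and $X^{(f)}$ gives a non-zero member of $\KK'$ with a zero entry and at most one negative entry. We have just excluded this. So $\#E=2$, and neither cone has a member with exactly one zero. By (SE), neither cone then contains two sign vectors of full support that differ in exactly one position. Together with the equality of the deletions, this leaves only the stated pair.
\end{proof}

The cones $\widehat\LL$ coming from COMs form a minor-closed class; an empty contraction of $\LL$ corresponds to the cone $\{\zero\}$.

\begin{theorem}\label{thm:unique}
Let $\Phi$ assign to every cone $\KK=\widehat\LL$, where $\LL$ is a COM, a cone $\Phi(\KK)$ on the same ground set. Suppose that
\begin{itemize}
\item[(1)] $\Phi(\KK\setminus e)=\Phi(\KK)/e$ and $\Phi(\KK/e)=\Phi(\KK)\setminus e$ for all $e$;
\item[(2)] $\Phi$ is oriented matroid duality on the OMs with at most two elements, and it exchanges $\{\sv{0},\sv{+}\}$ and $\{\sv{0},\sv{-}\}$.
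\end{itemize}
Then $\Phi(\widehat\LL)=\LL^*$ for every COM $\LL$.
\end{theorem}

\begin{proof}
We use induction on $\#E$. The case $\#E=1$ is covered by (2). For $\#E\ge2$, condition (1), Lemma~\ref{lem:minors}, and the induction hypothesis show that $\Phi(\widehat\LL)$ and $\LL^*$ have the same single-element deletions and contractions. If the two cones differed, then $\LL^*$ would be an OM on two elements by Lemma~\ref{lem:reconstruct}. The same would then hold for $\widehat\LL=\LL^{**}$, and (2) would give equality.
\end{proof}

Theorems~\ref{thm:selfdual} and~\ref{thm:unique} combine to the following statement.

\begin{corollary}
No map from COMs to COMs exchanges deletion with contraction (up to the zero vector) and extends both oriented matroid duality and the complementation of lopsided sets other than the cube.
\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{Polyhedral cones}
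Let $P\subseteq\mathbb{R}^E$ be a polyhedral cone, with polar $P^\circ=\{y:\langle x,y\rangle\le0\text{ for all }x\in P\}$. By the classical Farkas lemma, the sets of sign vectors of $P$ and $P^\circ$ satisfy (F). So they are mutually dual cones. Given a realizable COM $\LL$ as in the introduction, choose one point $x\in C$ for each covector, and let $P$ be generated by the points $(h_e(x))_{e\in E}$. As $C$ is convex, the sign vectors of $P$ form $\widehat\LL$. Thus $\LL^*$ is realized by $P^\circ$.

\subsection{Ranking COMs}
The ranking COM of an ordered set~\cite[Section~10]{BCK} has the incomparable pairs as its ground set and the ranking extensions as its covectors. A sign vector orients some of these pairs. It is forbidden exactly when the oriented pairs, together with the order, contain a directed cycle. The circuits are the minimal orientations of this kind.

If a ranking ties all pairs of a circuit, then the corresponding cycle uses no order relation and lies in an antichain. Conversely, a directed cycle on an antichain is a circuit, and so is its reverse. By Proposition~\ref{prop:sides}, the two-sided circuits are therefore the directed cycles on antichains. In particular, we recover the result of~\cite{BCK} that a ranking COM is lopsided exactly when the order has width at most two.

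\subsection{Clutters and closure operators}
Let $\mathcal A$ be a non-empty clutter of non-empty sets. Its members, signed positively, satisfy the circuit axioms. The resulting COM consists of all $X$ such that $X^-$ meets every member of $\mathcal A$. Its minimal covectors thus form the blocker of $\mathcal A$, and $\LL^{**}=\widehat\LL$ becomes the blocking duality of Edmonds and Fulkerson~\cite{EF}.

For a closure operator $\operatorname{cl}$ on $E$, the non-negative sign vectors with closed zero sets form a cone. Its dual is $\{Y: Y^+\subseteq\operatorname{cl}(Y^-)\}$. In this case Theorem~\ref{thm:duality} expresses that closed sets and valid implications determine each other.

\section{Concluding remarks}\label{sec:conclude}\label{sec:conclusion}

COMs were obtained in~\cite{BCK} by relaxing the covector axioms of oriented matroids. Theorem~\ref{thm:circuits} shows that the most direct relaxation of the circuit axioms leads to the same class. Theorem~\ref{thm:duality} identifies the strong elimination systems, which are an auxiliary class in~\cite{BCK}, as the self-dual setting to which COMs belong.

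In oriented matroid theory, modular elimination is closely tied to the description of single-element extensions by localizations~\cite[Section~7.1]{BLSWZ}. Theorem~\ref{thm:modular} suggests the following.

\begin{prob}
Describe the single-element extensions of a COM, and dually its single-element liftings, by local conditions.
\end{prob}

Intersecting an OM with closed halfspaces and then deleting the elements that define them produces a cone. All cones realized by polyhedral cones arise in this way.

\begin{prob}
Characterize the cones that are obtained from oriented matroids by this construction.
\end{prob}

\end{document}
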